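\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem*{Definition}{Definition}
\newtheorem*{Remark}{Remark}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{TheoremA}{Theorem A (Quasi-isometric rigidity)}

\DeclareMathOperator{\BS}{BS}
\DeclareMathOperator{\Fill}{Fill}
\newcommand\Z{{\mathbf Z}}
\newcommand\Q{{\mathbf Q}}
\newcommand\R{{\mathbf R}}
\newcommand\Cyc{{\mathcal Z}}
\newcommand\gen[1]{\langle #1\rangle}

\title{An elementary proof of quasi-isometric rigidity\\
for the solvable Baumslag--Solitar groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

Gromov's program asks how much of the algebra of a finitely generated group
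can be read from its word metric. Among solvable groups of exponential growth,
the first complete answer was obtained by Farb and Mosher \cite{FM1,FM2}, for
the groups
$$\BS(1,n)=\gen{a,b \mid bab^{-1}=a^n},\qquad n\ge 2.$$
This paper gives a short proof of their theorem from first principles.

\begin{TheoremA}
A finitely generated group $G$ that is quasi-isometric to $\BS(1,n)$, where
$n\ge2$, has a subgroup of finite index isomorphic to $\BS(1,n^i)$ for some
$i\ge1$. In particular, $G$ is abstractly commensurable to $\BS(1,n)$.
\end{TheoremA}

The main theorem of \cite{FM2} asserts commensurability for a quotient $G/N$
with $N$ finite, so it follows on taking $N=1$. (That $N$ can be dispensed
with is already known; see the introduction of \cite{M2}.) We also recover the
description in \cite{FM2} of the possible quotients and of the torsion-free
examples, and the classification theorem of \cite{FM1}.

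Beyond the definitions and the usual affine model of $\BS(1,n)$, the proof of
Theorem A quotes one classical fact: \emph{a finitely generated group
quasi-isometric to $\Z$ has an infinite cyclic subgroup of finite index}
\cite[I.8.32]{BH}.

\paragraph*{Comparison with earlier proofs}
The proof in \cite{FM2} starts from the bilipschitz boundary maps constructed
in \cite{FM1}. It goes on to use a version of Hinkkanen's theorem,
biconvergence actions, a theorem of Bieri and Strebel, and the quasi-isometry
invariance of cohomological dimension.

The later proofs first split $G$ as a graph of two-ended groups, by means of a
general theorem of Mosher--Sageev--Whyte \cite{MSW}, Papasoglu \cite{P} or
Margolis \cite{M2}. These theorems rest on coarse separation results together
with Dunwoody's tracks or related splitting theorems. Amenability then forces
the splitting to be an ascending HNN extension; see \cite[\S9]{FM3} and the
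introduction of \cite{M2}. Both routes produce a group $\BS(1,m)$, and both
need the main theorem of \cite{FM1}, with Cooper's appendix, to relate $m$
to~$n$.

We use none of these results. We never construct a boundary, a splitting of
$G$, or an action of $G$ on a tree. Instead we find elements $c,t\in G$ with
$tct^{-1}=c^m$, and show by counting cosets that they generate a subgroup of
finite index.

\subsection*{Outline of the paper}

\paragraph*{Section \ref{s:geometry}: Geometry and cycles for $\BS(1,n)$.}
The Cayley complex is the product of a tree and a line, and its infinite mod
$2$ cycles of dimension two can be listed by inspection. Because the tree
branches, a nonzero linear functional on these cycles cannot be computed in
each of two distant balls of the tree (Lemma~\ref{l:locate}).

\paragraph*{Section \ref{s:cyclic}: A commensurated cyclic subgroup.}
The group $G$ acts on the cycles, and the stabilizer of one functional is
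virtually an infinite cyclic group $C=\gen c$. The action is a concrete case
of the quasi-isometry invariance of cohomology with group ring coefficients
\cite{G}. The idea of obtaining subgroups as stabilizers of mod $2$ classes
comes from Kleiner's unpublished work on mobility sets, as presented and
developed by Margolis \cite{M1,M2}.

\textsl{Important point:\/} We do not show beforehand that quasi-isometries
preserve hyperbolic planes or horizontal lines. Lemma~\ref{l:locate} replaces
the coarse separation arguments.

\paragraph*{Section \ref{s:modular}: The modular homomorphism.}
Conjugation by $g$ rescales $C$ by a rational number, of absolute value
$\Delta(g)$. We show that $\log_n\Delta$ is the height function of the tree up
to bounded error, by a form of Whyte's fiber distortion argument \cite{W} (see
also \cite{M2}). From this we derive a pigeonhole statement,
Proposition~\ref{p:pigeon}, which shows both that the values of $\Delta$
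exceeding $1$ are integers and that $G$ is virtually $\BS(1,m)$. It is similar
in spirit to the contraction property of \cite{FM2}, and it is the step that
makes splitting theorems and amenability unnecessary.

\paragraph*{Section \ref{s:finish}: Completing the proof of Theorem A.}
A count of vertices shows that $m$ and $n$ have a common power.
Lemma~\ref{l:trees} is a variant of results of Cooper \cite[Appendix]{FM1} and
Nairne \cite{N}. Its proof is a discrete form of the maximal density argument
of Cooper--Pignataro \cite{CP} and Falconer--Marsh \cite{FaM}.

\paragraph*{Section \ref{s:final}: Final comments.}
We deduce the further results of Farb and Mosher mentioned above.

\section{Geometry and cycles for $\BS(1,n)$}
\label{s:geometry}

Finitely generated groups carry left invariant word metrics
$d(g,g')=|g^{-1}g'|$. Two maps are \emph{close} if they differ by a bounded
distance.

\subsection{The tree $T_n$}

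Identify $\Gamma=\BS(1,n)$ with the group of maps $\gamma(\xi)=n^h\xi+x$ of
the real line, where $h=h(\gamma)\in\Z$ and $x=x(\gamma)\in\Z[1/n]$, by
setting $a(\xi)=\xi+1$ and $b(\xi)=n\xi$. Right multiplication by $a$ adds
$n^h$ to $x$, and right multiplication by $b$ adds $1$ to $h$. Hence
\begin{equation}\label{e:step}
d(\gamma,\gamma')\le r\quad\Longrightarrow\quad
|x(\gamma)-x(\gamma')|\le r\,n^{h(\gamma)+r}.
\end{equation}

The vertices of the tree $T=T_n$ are the progressions $v=x+n^h\Z$, with
$x\in\Z[1/n]$ and $h\in\Z$. Such a vertex has \emph{height} $h(v)=h$. It is
joined to its \emph{parent} $x+n^{h-1}\Z$ and to its $n$ \emph{children}, of
height $h+1$. We count a vertex among its own ancestors and descendants. Any
two vertices have a common ancestor. The ancestor at height $i$ does not
change along a path that stays at heights $\ge i$, and so
\begin{equation}\label{e:ancestor}
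d(u,v)\le h(u)-i\quad\Longrightarrow\quad
\text{$u$ and $v$ have the same ancestor at height $i$.}
\end{equation}

The projection $\tau\colon\Gamma\to T$, $\tau(\gamma)=\gamma(\Z)$, is
$1$-Lipschitz and preserves $h$. Its fibers are the left cosets of $\gen a$,
and fibers over adjacent vertices are at Hausdorff distance at most $n$.

\subsection{The space of $2$-cycles}

Let $X$ be the Cayley $2$-complex of the given presentation of $\Gamma$. It
has a line of $a$-edges over each vertex of $T$ and a strip over each edge of
$T$. A strip is a bi-infinite row of $2$-cells, consecutive cells sharing a
$b$-edge.

We use chains mod $2$. Thus a chain is a set of cells, and we allow it to be
infinite; its boundary is defined because $X$ is locally finite. Let $\Cyc$ be
the vector space of $2$-cycles. The boundary of a $2$-chain contains no
$b$-edge exactly when the chain is a union of strips. It then contains no
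$a$-edge exactly when an even number of these strips abut each line. So
\begin{quote}
$\Cyc$ is the space of sets of edges of $T$ having even degree at every
vertex.
\end{quote}
In particular every $2$-cell belongs to some cycle, and no nonzero $2$-cycle
is finite. As $X$ is simply connected, each finite $1$-cycle $y$ therefore
bounds a \emph{unique} finite $2$-chain $\Fill(y)$. If $y$ lies within
distance $r$ of a vertex, then $\Fill(y)$ lies within a distance of that
vertex depending only on $r$, since there are only finitely many cases up to
translation.

\begin{Definition}[carrying a functional]
A ball $B(v,r)\subset T$ \emph{carries} a linear functional
$\beta\colon\Cyc\to\Z/2$ if $\beta(z)$ depends only on which edges of $B(v,r)$
belong to $z$.
\end{Definition}

The number of functionals carried by a ball is finite, and is bounded in terms
of the radius.

\begin{lemma}[Locating a functional]\label{l:locate}
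Let $R\ge0$ be an integer. If $B(u,R)$ and $B(v,R)$ carry the same nonzero
functional $\beta$, then $d(u,v)\le 2R+1$.
\end{lemma}

\begin{proof}
Otherwise some vertex $w$ between $u$ and $v$ lies outside both balls. Given
$z\in\Cyc$, keep only those edges of $z$ that lie in the branch at $w$
containing $u$. If this leaves $w$ with degree one, add a ray from $w$ in a
branch containing neither $u$ nor $v$; there is such a branch because
$n+1\ge3$. The resulting cycle $z'$ agrees with $z$ on $B(u,R)$ and is empty
on $B(v,R)$. Thus $\beta(z)=\beta(z')=0$ for all $z$, a contradiction.
\end{proof}

\section{A commensurated cyclic subgroup}
\label{s:cyclic}

From now on, fix a quasi-isometry $\varphi\colon G\to\Gamma$ with coarse
inverse $\bar\varphi$, and an integer $\lambda$ such that $\varphi$ is
$\lambda$-Lipschitz and at most $\lambda$-to-one. Put
$\pi=\tau\circ\varphi\colon G\to T$. For $g\in G$ we abbreviate
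$h(\varphi(g))$ and $x(\varphi(g))$ to $h(g)$ and $x(g)$.

\subsection{The action on cycles}

\begin{proposition}[$G$ acts on functionals]\label{p:action}
There are an action of $G$ on the dual space of $\Cyc$, a nonzero functional
$\alpha$, and an integer $R$, such that $B(\pi(g),R)$ carries $g\alpha$ for
every $g\in G$.
\end{proposition}

\begin{proof}
Let $f\colon\Gamma\to\Gamma$ be a quasi-isometry. A \emph{lift} of $f$, of
\emph{radius} $r$, is a chain map $F$ on the finite chains of $X$ that equals
$f$ on vertices, and such that $F\sigma$ lies within $r$ of $f(\gamma)$
whenever $\gamma$ is a vertex of a cell $\sigma$. To construct one, send each
edge to a shortest path between the images of its endpoints, and send each
$2$-cell $\sigma$ to $\Fill(F\partial\sigma)$. The radius of this lift depends
only on the quasi-isometry constants of $f$. A given cell occurs in $F\sigma$
for only finitely many $\sigma$, so any lift extends to infinite chains and
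gives a linear map $f_*\colon\Cyc\to\Cyc$.

We claim that lifts $F,F'$ of close maps $f,f'$ agree on $\Cyc$. For a vertex
$\gamma$, let $P\gamma$ be a shortest path from $f(\gamma)$ to $f'(\gamma)$.
For an edge $e$, let $Pe=\Fill(Fe+F'e+P\partial e)$. If $\sigma$ is a $2$-cell
then $F\sigma+F'\sigma+P\partial\sigma$ is a finite $2$-cycle, hence zero.
Each $Pe$ lies uniformly near the $f$-images of the endpoints of $e$, so we
may sum over the cells of any $z\in\Cyc$. This gives $Fz+F'z=P\partial z=0$,
as claimed. A composition of lifts is a lift of the composition, so
$(f\circ f')_*=f_*f'_*$ for any two quasi-isometries $f,f'$; also
$\mathrm{id}_*=\mathrm{id}$.

For $g\in G$ put $f_g(\gamma)=\varphi(g\,\bar\varphi(\gamma))$. These maps are
quasi-isometries with constants independent of $g$. Moreover $f_g\circ f_{g'}$
is close to $f_{gg'}$, and $f_1$ is close to the identity. So
$g\mapsto(f_g)_*$ is a linear action on $\Cyc$, and $G$ acts on functionals by
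$g\beta=\beta\circ(f_{g^{-1}})_*$.

Fix a $2$-cell $\sigma_0$, and let $\alpha(z)$ be the coefficient of
$\sigma_0$ in $z$. Then $\alpha\neq0$, and $(g\alpha)(z)$ counts mod $2$ the
cells $\sigma\in z$ with $\sigma_0\in F\sigma$, where $F$ is the lift of
$f_{g^{-1}}$ constructed above. The map $f_{g^{-1}}$ sends the vertices of any
such $\sigma$ uniformly near $\sigma_0$, and it sends $\varphi(g)$ uniformly
near $\varphi(1)$. Hence these vertices lie within some distance $R$ of
$\varphi(g)$, with $R$ independent of $g$. So $B(\pi(g),R)$ carries $g\alpha$.
\end{proof}

\subsection{The stabilizer of a functional}

\begin{proposition}[Cyclic subgroup]\label{p:cyclic}
There is an infinite cyclic subgroup $C=\gen c$ of $G$ with the following
properties.
\begin{enumerate}
\item[(i)] For some integer $D$, every set $\pi(gC)$ has diameter at most $D$.
\item[(ii)] For each $r$ there is an integer $M(r)$ such that the preimage
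under $\pi$ of any ball of radius $r$ meets at most $M(r)$ left cosets of $C$.
\item[(iii)] Each right coset $Cg$ meets only finitely many left cosets of
$C$.
\end{enumerate}
These properties persist when $c$ is replaced by a nontrivial power.
\end{proposition}

\begin{proof}
For any subgroup, (i) and (ii) pass to its subgroups of finite index. They
also imply (iii), because $\pi(Cg)$ lies within $\lambda|g|$ of the bounded
set $\pi(C)$. So it suffices to show that the stabilizer $H$ of $\alpha$
satisfies (i) and (ii), and is finitely generated and quasi-isometric to $\Z$.

The left cosets $gH$ correspond bijectively to the functionals $g\alpha$.
Lemma~\ref{l:locate} therefore gives (i), with $D=2R+1$. If $\pi(g)\in B(v,r)$
then $g\alpha$ is one of the boundedly many functionals carried by $B(v,r+R)$.
This gives (ii).

Since $\pi(H)$ is bounded, $\varphi(H)$ lies in a bounded neighborhood of
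$\gen a$. Conversely, by (ii) the set $\bar\varphi(\gen a)$ lies in finitely
many left cosets of $H$. Taking inverses in (iii), we see that it lies in
finitely many right cosets, and so in a bounded neighborhood of $H$. Choose
maps $\psi\colon H\to\gen a$ and $\bar\psi\colon\gen a\to H$ close to
$\varphi$ and $\bar\varphi$. The elements
$$\bar\psi(1),\qquad \bar\psi(a^j)^{-1}\bar\psi(a^{j+1})\quad(j\in\Z),\qquad
\bar\psi(\psi(g))^{-1}g\quad(g\in H)$$
generate $H$. They have bounded length in $G$, so they form a finite set. Now
give $H$ and $\gen a$ their own word metrics. Since balls in $G$ and $\Gamma$
are finite, $\psi$ and $\bar\psi$ still take adjacent points to points a
bounded distance apart, and their compositions are still close to the
identity. So they are quasi-isometries between $H$ and $\gen a\cong\Z$.
\end{proof}

\section{The modular homomorphism}
\label{s:modular}

Let $g\in G$. By (iii), two of the elements $c^jg$ lie in the same left coset
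of $C$, so $gc^p=c^qg$ for some nonzero integers $p,q$. Define
$$\delta(g)=q/p,\qquad \Delta(g)=|\delta(g)|,\qquad K=\ker\Delta.$$
Since $c$ has infinite order, $\delta$ is a well-defined homomorphism
$G\to\Q^\times$. It is trivial on $C$, and it does not change when $c$ is
replaced by a power.

\subsection{Comparison with height}

\begin{proposition}[$\Delta$ measures height]\label{p:height}
There is an integer $E$ such that $|h(g)-\log_n\Delta(g)|\le E$ for all
$g\in G$.
\end{proposition}

\begin{proof}
We compute in two ways the speed at which the coset $gC$ runs along $\R$,
$$S(g)=\limsup_{|j|\to\infty}\frac{|x_j|}{|j|},\qquad\text{where }x_j=x(gc^j).$$

By (i) we have $|h(gc^j)-h(g)|\le D$. With $r=\lambda|c|$, it follows from
\eqref{e:step} that $|x_{j+1}-x_j|\le rn^{h(g)+D+r}$. On the other hand, by
(i) and \eqref{e:ancestor} all the $x_j$ lie in one progression of difference
$n^{h(g)-D}$. An element of $\Gamma$ is determined by $x$ and $h$, so the
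sequence $(x_j)$ takes each value at most $\nu=(2D+1)\lambda$ times. Hence
$\{x_1,\dots,x_J\}$ has diameter at least $(J/\nu-1)\,n^{h(g)-D}$. These two
estimates give
\begin{equation}\label{e:speed}
\frac{n^{-D}}{2\nu}\;\le\;\frac{S(g)}{n^{h(g)}}\;\le\;rn^{D+r}.
\end{equation}

Now let $gc^p=c^qg$. Then $gc^{pj}=c^{qj}g$ is at distance $|g|$ from
$c^{qj}$, and $h$ is bounded on $C$. By \eqref{e:step}, the difference
$x(gc^{pj})-x(c^{qj})$ is bounded independently of $j$. The speed of a
sequence with bounded increments can be computed along the multiples of any
nonzero integer, so $|p|\,S(g)=|q|\,S(1)$. Thus $\Delta(g)=S(g)/S(1)$, and the
proposition follows from \eqref{e:speed}.
\end{proof}

\begin{proposition}[Pigeonhole property]\label{p:pigeon}
Suppose that $t\in G$ and $\Delta(t)>1$. There is an integer $M$ with the
following property. Given $g_0,\dots,g_M\in K$, for every sufficiently large
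$k$ there are indices $i<j$ with $g_i^{-1}g_j\in t^{-k}Ct^k$.
\end{proposition}

\begin{proof}
Put $\theta=\log_n\Delta(t)$, $r=\lambda|t|$ and $M=M(2E+r+1)$. For $k\ge0$
let $s_k=\lfloor-k\theta\rfloor-E-r$. If $g\in K$, then by
Proposition~\ref{p:height} the vertices
$$\pi(g),\ \pi(gt^{-1}),\ \dots,\ \pi(gt^{-k})$$
all have height at least $s_k+r$, and the last has height at most
$s_k+2E+r+1$. Consecutive ones are within distance $r$, so by
\eqref{e:ancestor} they all have the same ancestor at height $s_k$.

Since $s_k\to-\infty$, for large $k$ the vertices $\pi(g_0),\dots,\pi(g_M)$
have a common ancestor $v$ at height $s_k$. Then every $\pi(g_it^{-k})$
descends from $v$, and so lies in $B(v,2E+r+1)$. By (ii) we have
$g_it^{-k}C=g_jt^{-k}C$ for some $i<j$.
\end{proof}

\subsection{Two applications of the pigeonhole property}

\begin{proposition}[Integrality]\label{p:integer}
If $\Delta(t)>1$, then $\Delta(t)$ is an integer.
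\end{proposition}

\begin{proof}
Apply Proposition~\ref{p:pigeon} to $1,c,\dots,c^M$. For each large $k$ there
is some $1\le p\le M$ with $t^kc^pt^{-k}\in C$, and then
$p\,\Delta(t)^k\in\Z$. A rational number whose powers have bounded
denominators is an integer.
\end{proof}

The function $h$ is unbounded on $G$, so $\Delta$ is nontrivial by
Proposition~\ref{p:height}. Let $t$ be the square of an element with
$\Delta>1$. Then $m=\delta(t)=\Delta(t)$ is an integer greater than $1$. After
replacing $c$ by a power, and adjusting $D$ and $M(r)$ accordingly, we have
$$tct^{-1}=c^m.$$

\begin{proposition}[Finite index]\label{p:index}
The assignment $a\mapsto c$, $b\mapsto t$ is an isomorphism from $\BS(1,m)$ to
$\Lambda=\gen{c,t}$, and $\Lambda$ has finite index in $G$.
\end{proposition}

\begin{proof}
Every element of $\BS(1,m)$ has the form $b^{-i}a^jb^k$. If $t^{-i}c^jt^k=1$,
then applying $\Delta$ gives $i=k$, and hence $j=0$. This proves the first
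assertion.

By Proposition~\ref{p:pigeon}, among any $M+1$ elements of $K$ there are two
in the same left coset of $\Lambda$. So $\Lambda$ has index at most $M$ in
$K\Lambda=\Delta^{-1}(\gen m)$. Each coset of $\gen m$ in $\Delta(G)$ meets
the interval $[1,m)$, and by Proposition~\ref{p:integer} it does so in an
integer. So $K\Lambda$ has finite index in $G$.
\end{proof}

\section{Completing the proof of Theorem A}
\label{s:finish}

It remains to compare $m$ with $n$.

\begin{lemma}[Common powers]\label{l:trees}
Let $m,n\ge2$ be integers and put $\theta=\log_nm$. Let $f$ map the vertices
of $T_m$ to the vertices of $T_n$. Suppose that, for some constant $L$,
\begin{enumerate}
\item[(a)] adjacent vertices have images at distance at most $L$;
\item[(b)] each vertex has at most $L$ preimages;
\item[(c)] $|h(f(w))-\theta h(w)|\le L$ for every vertex $w$.
\end{enumerate}
Then $m^j=n^i$ for some positive integers $i,j$.
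\end{lemma}

\begin{proof}
For $i\ge0$ let $j_i=\lceil(i+2L)/\theta\rceil$. If $h(w)\ge j_i$, then
$h(f(w))\ge i+L$ by (c); let $f_i(w)$ be the ancestor of $f(w)$ at height $i$.
By (a) and \eqref{e:ancestor}, $f_i$ takes the same value on $w$ as on its
children, and hence on all its descendants.

Let $k_i$ be the largest number of vertices of height $j_i$ having a common
image under $f_i$. At that height (c) gives $d(f(w),f_i(w))\le3L+\theta$. So
by (b) we have $1\le k_i\le B$, for some $B$ independent of $i$.

Take $k_i$ vertices of height $j_i$ with a common image $v$ under $f_i$. They
have $k_im^{j_{i+1}-j_i}$ descendants at height $j_{i+1}$, and $f_{i+1}$ sends
each of these to one of the $n$ children of $v$. Therefore
\begin{equation}\label{e:count}
k_i\,m^{j_{i+1}-j_i}\le n\,k_{i+1}.
\end{equation}
In other words, the sequence $y_i=k_in^i/m^{j_i}$ is nondecreasing. Both sides
of \eqref{e:count} are positive integers no larger than $nB$, so each strict
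increase multiplies $y_i$ by at least $1+1/(nB)$. But $y_i\le B$, because
$n^i\le m^{j_i}$. Hence $y_i$ is eventually constant. Choose $i<i'$ in this
range with $k_i=k_{i'}$. Then $n^{i'-i}=m^{j_{i'}-j_i}$.
\end{proof}

\begin{proof}[Proof of Theorem A]
By Proposition~\ref{p:index} we may identify the vertices of $T_m$ with the
cosets $gC$, $g\in\Lambda$. The height of $gC$ is $\log_m\Delta(g)$, and the
edges join $gC$ to $gtC$. For each such coset $w$, choose a vertex
$f(w)\in\pi(w)$. Property (i) gives (a), with the bound $2D+\lambda|t|$.
Property (ii) gives (b), with the bound $M(0)$. Proposition~\ref{p:height}
gives (c), with the bound $E$. By Lemma~\ref{l:trees}, $m^j=n^i$ for some
$i,j\ge1$.

In the affine model of $\BS(1,m)$, the elements with $h$ divisible by $j$ form
a subgroup of index $j$, and this subgroup is $\BS(1,m^j)$. So $\BS(1,n^i)$
embeds with finite index in $\Lambda$, and hence in $G$. For the same reason
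it embeds with finite index in $\BS(1,n)$.
\end{proof}

\section{Final comments: the precise form of $G$}
\label{s:final}

The finer conclusions of \cite[\S5]{FM2} now follow by algebra alone. We use
the standard consequence of the transfer that $g\mapsto g^e$ is a homomorphism
on any group having a central subgroup of finite index $e$.

\begin{corollary}
Let $G$ be as in Theorem A. For some finite normal subgroup $N$, the group
$G/N$ is the mapping torus of an injective, nonsurjective endomorphism of $\Z$
or of the infinite dihedral group. If $G$ is torsion-free, then
$G\cong\BS(1,k)$ for some integer $k$ with $|k|\ge2$.
\end{corollary}

\begin{proof}
By Proposition~\ref{p:integer}, $\Delta(G)$ is discrete in $\R_+$. So we may
choose $t$ and $m$ afresh, with the integer $m=\Delta(t)\ge2$ generating
$\Delta(G)$, and replace $c$ by a power satisfying $tct^{-1}=c^{\delta(t)}$.
Then $G=K\rtimes\gen t$. The subgroup
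$A=\bigcup_{k\ge0}t^{-k}Ct^k\cong\Z[1/m]$ is normalized by $t$, and it has
finite index in $K$ by Proposition~\ref{p:pigeon}. So the intersection $A_0$
of its conjugates also has finite index in $K$.

An automorphism of a subgroup of $\Q$ is multiplication by a rational number,
so $G$ acts on $A_0$ through $\delta$. Thus $A_0$ is central in
$K_+=\ker\delta$, of finite index $e$, say. The kernel $N$ of the
$G$-equivariant homomorphism $K_+\to A_0$, $g\mapsto g^e$, meets $A_0$
trivially and so is finite. The image is invariant under multiplication by
$m^{\pm1}$, so it is a nonzero ideal of the principal ideal domain $\Z[1/m]$.
After dividing by $N$, we therefore have $K_+\cong\Z[1/m]$, with $G$ acting
through $\delta$.

If $K=K_+$, then $G\cong\BS(1,\delta(t))$. Otherwise pick $\rho\in K-K_+$. It
both inverts and centralizes $\rho^2\in K_+$, so $\rho^2=1$. Choose a
generator $y$ of the $\Z[1/m]$-module $K_+$ such that
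$t\rho t^{-1}\rho\in\gen y$. Then $W=\gen{y,\rho}$ is infinite dihedral,
$tWt^{-1}\subsetneq W$, and $K=\bigcup_kt^{-k}Wt^k$. So $G$ is the mapping
torus of conjugation by $t$ on $W$. If the original group is torsion-free,
then $N=1$ and only the first case can occur.
\end{proof}

\begin{Remark}
The classification theorem of \cite{FM1} is the special case $G=\BS(1,n')$ of
the proof of Theorem A. There the relation $tct^{-1}=c^m$ forces $c$ to be a
translation and $m$ to be a power of $n'$. Hence $n$ and $n'$ have a common
power whenever $\BS(1,n)$ and $\BS(1,n')$ are quasi-isometric.
\end{Remark}

\end{document}
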